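\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{conj}{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{example}{Example}[section]
\newtheorem{question}{Question}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathbb S}
\newcommand{\D}{\mathcal D}
\newcommand{\DD}{\mathbb D}
\newcommand{\dd}{\mathfrak d}
\newcommand{\n}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Quantum layers in all dimensions]{On the discrete spectrum of quantum layers in all dimensions}
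\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quantum particle is confined to a layer of width $2a$ about a complete hypersurface $\Sigma$ of $\R^{n+1}$. For $n=2$ it is now known that every curved, asymptotically flat layer has a bound state. For $n\geq 3$ this is false, and Lin and Lu asked what must be assumed about $\Sigma$. We give a topological answer. Suppose that some product of compactly supported cohomology classes of degrees one and two is non-zero in the top degree, as is automatic when $n=2$. We first prove that for every admissible width the Dirichlet spectrum begins at or below $\pi^2/4a^2$, with equality exactly when $\Sigma$ is the front of an undistorted wave. Apart from these rigid exceptions, which include a curved example in $\R^5$, every asymptotically flat layer over $\Sigma$ has a bound state. No parabolicity or curvature integral is involved. We next treat tubes of higher codimension. Finally, the same argument gives a sharp curvature obstruction for arbitrary Riemannian metrics on closed symplectic manifolds. The proofs use a Dirac equation whose connection is chosen so that the spinor carries no current.
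\end{abstract}

\maketitle

\section{Introduction}
A quantum particle which moves between two parallel hard walls may be trapped by nothing more than the bending of the walls. The standard model for this effect is the {\it quantum layer.} Layers over surfaces describe electrons in thin films, and layers of higher dimension describe constrained systems with more degrees of freedom.

Let $p:\Sigma\to\R^{n+k}$ be an immersion of an $n$-manifold, $n\geq2$. We write $B$ for its second fundamental form, $H$ for the trace of $B$, and $B_y$ for the shape operator of a normal vector $y$.

\subsubsection*{Hypotheses} The following are in force whenever $\Sigma$ appears.
\begin{enumerate}
\item $\Sigma$ is connected and oriented, and $p$ is $\mathcal C^\infty$ smooth;
\item the induced metric $g$ is complete ($\Sigma$ may be compact);
\item $B_\infty:=\sup_{|y|=1}\|B_y\|$ is finite, where $\|\cdot\|$ is the operator norm.
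\end{enumerate}
We call $\Sigma$ {\it asymptotically flat} if it is non-compact and $B\to0$ at infinity.

A number $a>0$ is {\it admissible} if $aB_\infty<1$. In that case the map $(x,y)\mapsto p(x)+y$ immerses the bundle $\Omega$ of normal vectors of length less than $a$. With the pulled back flat metric, $\Omega$ is the {\it quantum tube} over $\Sigma$, or the {\it quantum layer} if $k=1$. Let $\sigma_0$ and $\sigma_{ess}$ be the infima of the spectrum and of the essential spectrum of its Dirichlet Laplacian. Let $E$ be the first Dirichlet eigenvalue of the ball $D\subset\R^k$ of radius $a$, so that $E=\pi^2/4a^2$ for a layer. If $\Sigma$ is asymptotically flat, then $\sigma_{ess}\geq E$. The inequality $\sigma_0<E$ then produces a {\it bound state,} that is, an eigenvalue beneath the essential spectrum.

For surfaces, bound states were found under various assumptions by Duclos, Exner and Krej\v{c}i\v{r}\'{\i}k \cite{dek}, by Carron, Exner and Krej\v{c}i\v{r}\'{\i}k \cite{cek}, and by Lin and Lu \cite{ll1,ll2}. Lu and Rowlett \cite{lr} treated all admissible layers over surfaces of non-negative curvature, and thin layers over parabolic surfaces. The conjecture behind these papers has recently been settled in \cite[Theorem 1.3]{hlw}, even for $\mathcal C^2$ immersions.

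\begin{theorem}[Hua, Lu and Wang]\label{th:hlw}
If $n=2$, and $\Sigma$ is non-compact and not totally geodesic, then $\sigma_0<E$ for every admissible $a$.
\end{theorem}

For $n\geq3$ curvature need not bind: by Hardy's inequality, a small bump on a hyperplane creates no bound state (Example \ref{ex:bump}). The following criterion is proved in \cite{ll1}, and extended to tubes in \cite{ll2}.

\begin{theorem}[Lin and Lu]
Let $\Sigma$ be a parabolic, asymptotically flat hypersurface which is not totally geodesic. Let $e_j(B)$ be the elementary symmetric functions of the principal curvatures. There are explicit constants $\mu_{2j}=\mu_{2j}(a)>0$ such that, for admissible $a$, the layer has a bound state if $\sum_{j\geq1}\mu_{2j}e_{2j}(B)$ is integrable and has non-positive integral.
\end{theorem}

Parabolicity is a strong restriction when $n\geq3$, since it excludes every hypersurface with a Euclidean end. The introduction of \cite{ll1} raises the general problem.

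\begin{question}\label{qu}
{\it Which assumptions on a complete $n$-manifold ensure that its curved, asymptotically flat immersions in $\R^{n+1}$ give layers with a bound state?}
\end{question}

We shall show that a condition on the cohomology ring suffices, up to exceptions which we characterize.

\begin{definition}
A connected oriented manifold $M$ is {\em $2$-essential} if it carries closed, compactly supported forms $\alpha_1,\dots,\alpha_m$, each of degree one or two, such that
\[
\int_M\alpha_1\wedge\dots\wedge\alpha_m\neq0 .
\]
\end{definition}

Every oriented surface is $2$-essential. A four-manifold is $2$-essential exactly when its intersection form is non-zero. Closed symplectic manifolds are $2$-essential, and so are products of circles and closed oriented surfaces. Since a closed form of positive degree is cohomologous to one which vanishes on a small ball, the connected sum of any of these with an {\it arbitrary} oriented manifold is again $2$-essential.

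Let $J=\det(1-B_y)$ be the Jacobian of the normal coordinates on $\Omega$.

\begin{definition}
Suppose that the normal bundle of $\Sigma$ has a parallel orthonormal frame, as it does if $k=1$. We call $\Sigma$ an {\em undistorted front} if there is a smooth function $v>0$ on $\Sigma$ such that $w=J^{-1/2}v$ is harmonic in a neighborhood of $\Sigma$ in $\Omega$.
\end{definition}

For $k=1$ this means that $w\,F(y-t)$ solves the wave equation for every profile $F$, where $y$ is the signed distance and $t$ is time; see \eqref{wave}. Such waves were studied in $\R^3$ by Friedlander \cite{fr}. The condition does not depend on $a$. Our main result is the following.

\begin{theorem}\label{main}
Let $\Sigma$ be a $2$-essential hypersurface of $\R^{n+1}$, and let $a$ be admissible. Then
\[
\sigma_0\leq\frac{\pi^2}{4a^2},
\]
with equality if and only if $\Sigma$ is an undistorted front. In the case of equality, every non-zero principal curvature has even multiplicity, at every point of $\Sigma$.

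In particular, if $\Sigma$ is asymptotically flat and has, at a single point, a non-zero principal curvature of odd multiplicity, then the discrete spectrum is non-empty for every admissible $a$.
\end{theorem}

For $n=2$, equality forces $\Sigma$ to be a plane or a round sphere, so we recover Theorem \ref{th:hlw} for smooth surfaces in $\R^3$. In higher dimensions the exceptions can be ruled out by topology alone, which gives an answer to Question \ref{qu}.

\begin{cor}\label{cor}
Let $\Sigma$ be a non-compact $2$-essential $n$-manifold. Assume that $n$ is odd, or that $\Sigma$ is not simply connected, or that it has non-zero homology in some odd degree. Then for every proper, asymptotically flat immersion of $\Sigma$ in $\R^{n+1}$ and every admissible $a$, the layer has a bound state.
\end{cor}

\begin{rem}
Theorem \ref{main} is sharp in two respects (see \S\ref{disc}). First, forms of degree three or more cannot be allowed: a product of spheres satisfies $\sigma_0\leq\pi^2/4a^2$ for all of its layers if and only if every factor has dimension at most two. Second, curved exceptions exist. There is a proper, asymptotically flat embedding of $\R^4\#(S^2\times S^2)$ in $\R^5$ whose layers have no bound state at any admissible width.
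\end{rem}

Our second result concerns higher codimension. We say that a manifold is {\it compactly spin$^c$} if it has a spin$^c$ structure whose determinant line bundle is trivial outside a compact set. Spin manifolds and closed symplectic manifolds have this property.

\begin{theorem}\label{tubes}
Let $\Sigma$ be a $2$-essential submanifold of $\R^{n+k}$.
\begin{enumerate}
\item If the normal bundle has a parallel orthonormal frame, then $\sigma_0\leq E$ for every admissible $a$, with equality if and only if $\Sigma$ is an undistorted front. In the case of equality, the non-zero eigenvalues of every shape operator have even multiplicity.
\item If $\Sigma$ is compactly spin$^c$, and some shape operator has a non-zero eigenvalue of odd multiplicity, then $\sigma_0<E$ for all sufficiently small $a$.
\end{enumerate}
\end{theorem}

Our final result is purely Riemannian. Let $s=\sum R_{ijij}$ be the scalar curvature of a metric, and put
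\[
R(\omega,\omega)=\frac12\sum R_{iji'j'}\,\omega_{ij}\,\omega_{i'j'},\qquad
s^*=\max_{\|\omega\|\leq1}R(\omega,\omega)\geq0,
\]
where $\omega$ runs over the skew endomorphisms of the tangent space. When $\omega$ is an orthogonal complex structure, $R(\omega,\omega)$ is the classical $*$-scalar curvature.

\begin{theorem}\label{intr}
Let $M$ be a complete Riemannian manifold which is $2$-essential and compactly spin$^c$. If $V\leq\frac14(s-s^*)$ is locally Lipschitz and $-\Delta+V\geq0$, then $V\equiv\frac14(s-s^*)$.

In particular, every Riemannian metric on a closed symplectic $n$-manifold has a point at which $s\leq n\lambda_{\max}$, where $\lambda_{\max}$ is the largest eigenvalue of the curvature operator.
\end{theorem}

The metric need not be related to the symplectic form. The last inequality is an equality for the Fubini--Study metric, whereas the round sphere has $s=n(n-1)\lambda_{\max}$. For closed four-manifolds it follows from the Bochner formula for self-dual harmonic forms.

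The trial functions in \cite{dek,cek,ll1,lr} are corrections of the transverse ground state. Ours is the length of a spinor, and several ingredients of the construction are borrowed. We use Witten's deformation \cite{w1} across the layer, and the relative index of Gromov and Lawson \cite{gl} along it, with a shielding potential as in the work of Cecchini and Zeidler \cite{c,cz}. The link between Dirichlet eigenvalues and band width inequalities appears in \cite{g,hkkz}. Those inequalities concern bands whose cross-sections admit no positive scalar curvature. To reach manifolds such as $S^2\times S^2$ one must twist by a line bundle, whose curvature then enters the estimate, as in \cite{chz}.

The new step is to remove this curvature term. We treat the connection as an unknown, in the spirit of the Seiberg--Witten equations \cite{w2} and of Furuta's finite-dimensional approximation \cite{fu}, and require the {\it current} of the spinor $\psi$ to vanish. The connections need not converge, but the endomorphisms $\psi\psi^*/|\psi|$ do. Their limit obeys a Bochner formula from which the line bundle has disappeared.

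Variational preliminaries occupy \S\ref{var}. In \S\ref{rank} we introduce rank-one solutions and prove their Bochner formula, and in \S\ref{exist} we construct them. Theorem \ref{main}, Corollary \ref{cor} and the first part of Theorem \ref{tubes} are proved in \S\ref{pf}. The remaining proofs and the examples are in \S\ref{last}.

\section{Variational principles and the ground state transform}\label{var}
For $u\in\mathcal C_0^\infty(\Omega)$ let
\[
Q(u,u)=\int_\Omega\left(|\n u|^2-Eu^2\right)d\Omega .
\]
Then $\sigma_0\geq E$ if and only if $Q\geq0$. The horizontal spaces of the normal connection are orthogonal to the fibers of $\Omega$ and carry the metric
\[
g_y=g\big((1-B_y)\,\cdot\,,(1-B_y)\,\cdot\,\big),
\]
and $d\Omega=J\,dy\,d\Sigma$. Let $\n'$ be the horizontal gradient, and put $z=J^{1/2}u$. Integration by parts in the fibers gives
\begin{equation}\label{split}
Q(u,u)=\int_\Omega|\n'u|^2d\Omega+\int_\Sigma\int_D\left(|\n_yz|^2-Ez^2+\mathcal Vz^2\right)dy\,d\Sigma,
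\end{equation}
where $\mathcal V=J^{-1/2}\Delta_yJ^{1/2}$. Differentiating $\log J$ and using the Gauss equation, we find
\begin{equation}\label{dacosta}
|\mathcal V|\leq C|B|^2,\qquad \mathcal V|_{y=0}=\tfrac14|H|^2-\tfrac12|B|^2=\tfrac14\left(s-|B|^2\right).
\end{equation}
The last expression is the familiar effective potential of a thin tube; compare \cite{dc}. The next lemma is due to Lin and Lu \cite{ll1,ll2}.

\begin{lemma}\label{ess}
If $\Sigma$ is asymptotically flat, then $\sigma_{ess}\geq E$.
\end{lemma}

{\bf Proof.} By \eqref{split}, $Q(u,u)\geq\int_\Omega\mathcal Vu^2d\Omega$. By \eqref{dacosta}, $\mathcal V$ is bounded and tends to zero at infinity, so it is a relatively compact perturbation of the Dirichlet Laplacian. \qed

\medskip
Let $\chi>0$ be the normalized ground state of $D$, and put $\phi=-\log\chi$. The product formula for Bessel functions gives $\chi=\chi(0)\prod_j(1-|y|^2/\rho_j^2)$ with $a=\rho_1<\rho_2<\cdots$. Therefore
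\begin{equation}\label{phi}
|\n\phi|^2-\Delta_y\phi=-E,\qquad(\phi_{\alpha\beta})>0\quad\text{on }D,
\end{equation}
where subscripts on $\phi$ denote derivatives.

\subsection{The general setting}\label{setting}
All three theorems will be deduced from one statement. Let $(M,g)$ be a complete, connected, oriented manifold, and let $k\geq0$. Let $g_y$ be a smooth family of metrics on $M$, defined for $y\in\R^k$ with $|y|\leq a'$ for some $a'>a$, such that $g_y\geq cg$ for a constant $c>0$. We give
\[
X=M\times D\quad\text{the metric}\quad g_y+|dy|^2 .
\]
A tube with a parallel normal frame is of this form. If $k=0$, then $X=M$, and we set $E=0$ and $\phi=0$. For a locally Lipschitz function $V$ on $M\times\overline D$, let
\[
Q_V(u,u')=\int_X\left(\n u\cdot\n u'+(V-E)uu'\right).
\]
Let $\mathcal H$ be the space of $H^1$ functions on $X$ which vanish on $M\times\pa D$ and are supported over a compact subset of $M$. Put
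\[
\lambda=\inf\left\{Q_V(u,u):u\in\mathcal C_0^\infty(X),\ \|u\|_{L^2}=1\right\}.
\]

\begin{lemma}\label{gst}
Suppose that $\lambda\geq0$. There is a positive $\mathcal C^2$ function $u_0$ on $X$ with $(-\Delta+V-E)u_0=\lambda u_0$, and
\begin{equation}\label{gs}
Q_V(u,u')=\int_X\left(u_0^2\,\n\frac u{u_0}\cdot\n\frac{u'}{u_0}+\lambda uu'\right)
\end{equation}
if $u,u'\in\mathcal H$, or if $u\in H^1_{loc}(X)$ and $u'\in\mathcal C^\infty_0(X)$.

Moreover, let $K\subset M$ be compact with non-empty interior. A sequence in $\mathcal H$ on which $Q_V(u,u)+\int_{K\times D}u^2$ is bounded is bounded in $H^1_{loc}(X)$, and has a subsequence which converges in $L^2(K\times D)$.
\end{lemma}

{\bf Proof.} Exhaust $M$ by compact connected domains $M_i$, and normalize the first Dirichlet eigenfunction of $-\Delta+V-E$ on $M_i\times D$ to equal one at a fixed point. The eigenvalues decrease to $\lambda$. The Harnack inequality, which holds up to a smooth portion of the boundary where the solution vanishes \cite{bcn}, bounds these functions on compact subsets of $M\times\overline D$. By the Schauder estimates a subsequence converges in $\mathcal C^2_{loc}(M\times\overline D)$ to a positive solution $u_0$ which vanishes on $M\times\pa D$. Integration by parts and density give \eqref{gs}.

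The bound in $H^1_{loc}(X)$ follows from \eqref{gs} and the Poincar\'e inequality for $f=u/u_0$, since $X$ is connected. This finishes the proof if $k=0$. If $k>0$, Hopf's lemma shows that $u_0$ is comparable to $\varrho=a-|y|$ on $K\times D$. Apply Hardy's inequality $\int_0^\infty h^2d\varrho\leq4\int_0^\infty\varrho^2(h')^2d\varrho$ along the radii of $D$, after multiplying $f$ by a cut-off. We obtain
\[
\int_{K\times D}f^2\leq C\int_{K\times D}\varrho^2\left(|\n f|^2+f^2\right)\leq C'\left(Q_V(u,u)+\int_{K\times D}u^2\right).
\]
Hence the integral of $u^2$ over $K\times\{\varrho<\delta\}$ is $O(\delta^2)$, uniformly along the sequence. Rellich's theorem applies on the rest of $K\times D$. \qed

\section{Rank-one solutions}\label{rank}
In this section and the next we work in the setting of \S\ref{setting}, and $R$, $s$, $s^*$ refer to $X$. We assume that
\begin{equation}\label{assume}
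\begin{gathered}
M\text{ is $2$-essential and compactly spin}^c,\\
V\leq\tfrac14(s-s^*),\qquad\lambda\geq0 .
\end{gathered}
\end{equation}
We also assume that {\it all the forms $\alpha_i$ have degree two,} so that $\dim M=2m$.

\begin{rem}\label{torus}
The last assumption costs nothing. For each $\alpha_i$ of degree one, take the Riemannian product of $M$ with a circle and replace $\alpha_i$ by $\alpha_i\wedge d\theta_i$. This preserves \eqref{assume} and leaves $s$, $s^*$ and $\lambda$ unchanged.
\end{rem}

We refer to \cite{lm} for spin geometry. Let $\Sp$ be the complex spinor bundle of $TX\oplus\R^k$. It is $\mathbb Z_2$-graded, because $TX\oplus\R^k$ has even rank. Its connection comes from the Levi-Civita connection of $X$, the trivial connection of $\R^k$, and a connection on the determinant line bundle over $M$ which is trivial outside a compact set.

A local orthonormal frame $e_i$ of $TX$ acts on $\Sp$ by skew-Hermitian operators $c_i=c(e_i)$ with $c_i^2=-1$. The standard basis of $\R^k$ acts, after multiplication by $\ii=\sqrt{-1}$, by parallel Hermitian operators $\hat c_\alpha$ with $\hat c_\alpha^2=1$. Any two distinct operators in this list anticommute. Writing $\pa_\alpha=\pa/\pa y_\alpha$, we define
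\[
\D=\sum_ic_i\n_i+\sum_\alpha\phi_\alpha\hat c_\alpha,\qquad I_\alpha=c(\pa_\alpha)-\hat c_\alpha .
\]
The fields $\pa_\alpha=\n y_\alpha$ are orthonormal, so $\D^2=(\sum c_i\n_i)^2+\Phi$, where
\begin{equation}\label{Phi}
\begin{split}
\Phi&=|\n\phi|^2+\sum\phi_{\alpha\beta}\,c(\pa_\alpha)\hat c_\beta\\
&=|\n\phi|^2-\Delta_y\phi+\frac12\sum\phi_{\alpha\beta}I_\alpha^*I_\beta .
\end{split}
\end{equation}
This identity holds for any smooth function $\phi$ of $y$. We let $\D$ act also on $\End\Sp=\Sp\otimes\Sp^*$, with $c_i$ and $\hat c_\alpha$ multiplying on the left. Endomorphisms carry the Hilbert--Schmidt norm, and $\langle\xi,\xi'\rangle=\xi^*\xi'$.

\begin{definition}
A {\em rank-one solution} is an $H^1_{loc}$ section $U$ of $\End\Sp$ over $X$ which almost everywhere has the form $U=r\,\xi\xi^*$, with $r\geq0$ and $|\xi|=1$, and satisfies
\[
(\D U)\,U=0 .
\]
\end{definition}

Note that $r=|U|\in H^1_{loc}$, and that $\n U=0$ almost everywhere on $\{r=0\}$. Almost everywhere on $\{r>0\}$, the derivative of $U$ is tangent to the manifold of Hermitian endomorphisms of rank one. Thus there are vectors $\xi_i\perp\xi$ with
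\begin{equation}\label{dU}
\begin{gathered}
\n_iU=(e_ir)\,\xi\xi^*+r\left(\xi_i\xi^*+\xi\xi_i^*\right),\\
|\n U|^2=|\n r|^2+2r^2\sum|\xi_i|^2 .
\end{gathered}
\end{equation}
Here $\xi$ is chosen point by point; no regularity of its phase is needed. Define a real skew matrix $\omega$ by
\begin{equation}\label{omega}
\langle c_i\xi,c_j\xi\rangle=\delta_{ij}-\ii\,\omega_{ij}.
\end{equation}
This Gram matrix and its complex conjugate are non-negative, so $\|\omega\|\leq1$. The {\it defect} of $U$ is the function which is zero on $\{r=0\}$ and elsewhere equals
\begin{equation}\label{defect}
\dd=\Big|\sum_ic_i\xi\otimes\xi_i\Big|^2+\frac12\sum\phi_{\alpha\beta}\langle I_\alpha\xi,I_\beta\xi\rangle+\left(\frac{s-R(\omega,\omega)}4-V\right).
\end{equation}
By \eqref{phi} and \eqref{assume}, each of the three terms is non-negative.

\begin{lemma}\label{bochner}
If $U$ is a rank-one solution and $0\leq\zeta\in\mathcal C_0^\infty(X)$, then
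\[
Q_V(r,\zeta)+\int_X\dd\,r\zeta\leq0 .
\]
\end{lemma}

{\bf Proof.} The curvature of $\Sp$ is $-\frac14\sum R_{iji'j'}c_{i'}c_{j'}$ plus a scalar two-form. It acts on $\End\Sp$ by the commutator, so the scalar part drops out. The Lichnerowicz formula becomes $\D^2=\n^*\n+\mathcal K$, where
\[
\mathcal KU=\frac s4U+\frac18\sum R_{iji'j'}\,c_ic_j\,U\,c_{i'}c_{j'}+\Phi U .
\]
For $i\neq j$ we have $\xi^*c_ic_j\xi=\ii\,\omega_{ij}$. Together with \eqref{phi} and \eqref{Phi}, this gives
\begin{equation}\label{KU}
\langle U,\mathcal KU\rangle=r^2\left(\frac{s-R(\omega,\omega)}4-E+\frac12\sum\phi_{\alpha\beta}\langle I_\alpha\xi,I_\beta\xi\rangle\right).
\end{equation}

Where $r>0$, the equation says that $(\D U)\xi=0$. Hence, by \eqref{dU},
\[
\D U=(\D U)(1-\xi\xi^*)=r\sum_ic_i\xi\,\xi_i^* .
\]
We compare the two sums
\begin{align*}
\Big|\sum c_i\xi\,\xi_i^*\Big|^2&=\sum\langle c_i\xi,c_j\xi\rangle\langle\xi_j,\xi_i\rangle,\\
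\Big|\sum c_i\xi\otimes\xi_i\Big|^2&=\sum\langle c_j\xi,c_i\xi\rangle\langle\xi_j,\xi_i\rangle .
\end{align*}
By \eqref{omega} they add up to $2\sum|\xi_i|^2$. Combining this with \eqref{dU} and \eqref{KU}, we obtain
\begin{equation}\label{pointwise}
|\n U|^2-|\D U|^2+\langle U,\mathcal KU\rangle=|\n r|^2+(V-E+\dd)r^2 .
\end{equation}

For every compactly supported $H^1$ section $Z$ we have
\[
\int_X\langle\D Z,\D U\rangle=\int_X\left(\langle\n Z,\n U\rangle+\langle Z,\mathcal KU\rangle\right).
\]
Let $r_\eps=(r^2+\eps^2)^{1/2}$ and $f=\zeta/r_\eps$. The section $Z=fU$ is in $H^1$, because $U\mapsto U/r_\eps$ is a smooth Lipschitz map. We have $\D Z=f\D U+c(\n f)U$, and
\[
\langle c(\n f)U,\D U\rangle=\tr\big(c(\n f)^*(\D U)U\big)=0 .
\]
Taking real parts and using \eqref{pointwise}, we find
\[
\int_X\left(\n r\cdot\n(fr)+(V-E+\dd)fr^2\right)=0 .
\]
Finally,
\[
\n r\cdot\n(fr)=\frac r{r_\eps}\n r\cdot\n\zeta+\frac{\eps^2\zeta}{r_\eps^3}|\n r|^2\geq\frac r{r_\eps}\n r\cdot\n\zeta .
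\]
Let $\eps\to0$, using monotone convergence for the term containing $\dd$ and dominated convergence for the others. \qed

\medskip
The topology of $M$ enters only through the following proposition, which is proved in \S\ref{exist}.

\begin{prop}\label{existence}
There are a rank-one solution $U\not\equiv0$ and a sequence of functions $0\leq\zeta_T\in\mathcal C_0^\infty(X)$ such that $\zeta_T\to|U|$ in $L^2_{loc}(X)$ and $Q_V(\zeta_T,\zeta_T)$ is bounded.
\end{prop}

\begin{theorem}\label{key}
Under the assumptions of this section, $\lambda=0$, and there is a rank-one solution with $|U|=u_0$ whose defect vanishes almost everywhere.
\end{theorem}

{\bf Proof.} Take $U$ and $\zeta_T$ from Proposition \ref{existence}. We may assume that $\zeta_T\to r$ almost everywhere. By \eqref{gs}, the fields $u_0\n(\zeta_T/u_0)$ are bounded in $L^2(X)$. They therefore converge weakly in $L^2(X)$ to $u_0\n(r/u_0)$. Lemma \ref{bochner} and \eqref{gs} give
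\[
\int_X\left(u_0^2\,\n\frac r{u_0}\cdot\n\frac{\zeta_T}{u_0}+(\lambda+\dd)\,r\zeta_T\right)\leq0 .
\]
By weak convergence and Fatou's lemma,
\[
\int_X\left(u_0^2\,\Big|\n\frac r{u_0}\Big|^2+(\lambda+\dd)\,r^2\right)\leq0 .
\]
Thus $r/u_0$ is a positive constant, $\lambda=0$, and $\dd=0$ almost everywhere. We rescale $U$ to make the constant one. \qed

\section{Proof of Proposition \ref{existence}}\label{exist}
The connection will be selected by the following topological lemma.

\begin{lemma}\label{euler}
Let $\mathcal B\subset\R^d$ be a closed ball about the origin. Let $P_A:\mathfrak H\to\mathfrak H'$, $A\in\mathcal B$, be a norm continuous family of Fredholm operators of positive index between complex Hilbert spaces. Let $F:\mathcal B\times\mathbb P(\mathfrak H)\to\R^d$ be continuous, and suppose that
\[
F(A,[\psi])\cdot A>0\quad\text{whenever }A\in\pa\mathcal B\text{ and }P_A\psi=0 .
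\]
Then there are $A\in\mathcal B$ and $\psi\neq0$ with $P_A\psi=0$ and $F(A,[\psi])=0$.
\end{lemma}

{\bf Proof.} By compactness, there is a finite-dimensional subspace $Z\subset\mathfrak H'$ with $Z+P_A\mathfrak H=\mathfrak H'$ for all $A$. The spaces $P_A^{-1}Z$ form a complex vector bundle over $\mathcal B$ of rank $N>\dim Z$. It is trivial, so its projectivization is $\mathcal B\times\C\mathbb P^{N-1}$. Over this space, $(P_A\psi,F)$ is a section of $(\mathcal O(1)\otimes Z)\oplus\R^d$.

Over $\pa\mathcal B$, deform the second component linearly to $A$, and then the first component linearly to zero. By hypothesis no zeros occur during this homotopy. The relative Euler class of the section is therefore the product of $c_1(\mathcal O(1))^{\dim Z}$ with a generator of $H^d(\mathcal B,\pa\mathcal B)$. This class is non-zero because $\dim Z\leq N-1$, so the section has a zero. \qed

\subsection{The line bundle}
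By multilinearity, we may assume that each $\alpha_i$ represents the first Chern class of a line bundle $L_i$ which is trivialized outside a compact set. Let $\gamma$ be the Chern form of the determinant line bundle. The integral
\begin{equation}\label{index}
\int_M\left(e^{t_1\alpha_1+\dots+t_m\alpha_m}-1\right)e^{\gamma/2}\,\hat A(M)
\end{equation}
is a polynomial in $t_1,\dots,t_m$. Its coefficient of $t_1\cdots t_m$ is $\int_M\alpha_1\wedge\dots\wedge\alpha_m\neq0$. Fix integers $t_i$ for which \eqref{index} is non-zero, and give $L=\bigotimes L_i^{t_i}$ a unitary connection which is trivial outside a compact set.

Since $g$ is complete, there is a smooth proper function $\tau:M\to[0,\infty)$ with bounded gradient; if $M$ is compact we take $\tau=0$. Multiplying $\tau$ by a small constant, we arrange that $|d\tau|\leq1$ for all the metrics $g_y$, that $\{\tau<1\}$ is non-empty, and that $L$ and the determinant line bundle are trivial, with their connections, on $\{\tau\geq1\}$. Put $K=\{\tau\leq2\}$.

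\subsection{The approximating operators}
We fix an integer $T\geq4$, and define an operator for each positive integer $\nu$.

First we soften the walls. Let $W\geq0$ be a smooth, radial, convex function on $\R^k$ whose zero set is $\overline D$. Let $\chi_\nu=e^{-\phi_\nu}$ be the normalized ground state of $-\Delta+\nu W$ on $\R^k$. Its eigenvalue $E_\nu$ satisfies $0<E_\nu\leq E$. The ground state of a convex potential is log-concave \cite[\S6]{bl}, so
\begin{equation}\label{soft}
\phi_\nu\text{ is convex},\qquad|\n\phi_\nu|^2-\Delta_y\phi_\nu=\nu W-E_\nu .
\end{equation}
Since $\int(|\n\chi_\nu|^2+\nu W\chi_\nu^2)\leq E$, the sequence $\chi_\nu$ is precompact in $L^2$. Any limit is supported in $\overline D$ and has Dirichlet integral at most $E$, so it equals $\chi$. By interior regularity, $\phi_\nu\to\phi$ in $\mathcal C^\infty_{loc}(D)$. If $k=0$, we set $W=\phi_\nu=E_\nu=0$.

Next we close up the ends. Let $\hat M$ be the double of a smooth compact domain whose interior contains $\{\tau\leq T+1\}$; if $M$ is compact, let $\hat M=M$. The spin$^c$ structure extends to $\hat M$, and we extend $L$ trivially. The second half of the double is counted as part of $\{\tau>T+1\}$. Choose a smooth map $\pi:\R^k\to\{|y|\leq a'\}$, independent of $T$, which is the identity on $\overline D$ and is zero for large $|y|$. Give
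\[
Y=\hat M\times\R^k\quad\text{a metric}\quad\hat g_y+|dy|^2,
\]
where $\hat g_y=g_{\pi(y)}$ on $\{\tau\leq T+1\}$, and $\hat g_y$ is independent of $y$ for large $|y|$. The bundle $\Sp$ and its connection extend from $\{\tau\leq T+1\}\times D$ to $Y$, with the determinant connection pulled back from $\hat M$.

Finally we introduce the shield. Fix a smooth function $0\leq\eta\leq1$ with $\eta=0$ on $(-\infty,1]$ and $\eta=1$ on $[2,\infty)$. Choose a smooth function $\ell$ with
\[
|\ell'|\leq1,\qquad\ell(t)\geq\max(T-t,1/\nu),\qquad\ell(t)=1/\nu\ \text{ for }t\geq T,
\]
and put $\Theta=\eta(\tau)/\ell(\tau)$. Then $|d\Theta|\leq\Theta^2$ on $\{\tau\geq2\}$, and $|d\Theta|$ is bounded on $\{\tau\leq2\}$ independently of $T$ and $\nu$. Moreover $\Theta=\nu$ on $\{\tau\geq T\}$, and
\begin{equation}\label{Theta}
0\leq\Theta\leq(T-\tau)^{-1}\quad\text{on }\{\tau<T\}.
\end{equation}

Let $\D_\nu$ be the operator $\D$ on $Y$ with $\phi_\nu$ in place of $\phi$, and let $\D_{\nu,L}$ be its twist by $L$. On sections $\psi=(\psi_1,\psi_2)$ of $(\Sp\otimes L)\oplus\Sp$ define
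\[
\DD=\begin{pmatrix}\D_{\nu,L}&\Theta\\ \Theta&-\D_\nu\end{pmatrix}.
\]
This makes sense because $L$ is trivialized on the support of $\Theta$. We reverse the grading of the second summand, so that $\DD$ is odd. Since $Y$ is complete, $\DD$ is essentially self-adjoint. The Lichnerowicz formula, \eqref{Phi} and \eqref{soft} give $\DD^2=\n^*\n+\mathcal R$ with
\begin{equation}\label{R}
\mathcal R\geq\frac s4-E+\nu W-C_0\mathbf 1_{\{\tau\leq2\}}+(\nu^2-C_T)\mathbf 1_{\{\tau\geq T\}} .
\end{equation}
Indeed, the shield contributes at least $\Theta^2-|d\Theta|$, and the line bundles are flat on $\{1\leq\tau\leq T+1\}$. The constant $C_T$ is independent of $\nu$, and {\it $C_0$ is independent of both $\nu$ and $T$.} The function $s$ is bounded on $Y$, and $W\to\infty$ as $|y|\to\infty$. Hence the domain of $\DD$ embeds continuously in $H^1$, and $\DD$ has compact resolvent.

\begin{lemma}\label{ind}
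The graded index of $\DD$ is non-zero.
\end{lemma}

{\bf Proof.} The index is unchanged if we delete the bounded term $\Theta$ and deform the metric, on a compact set, to a product metric on $\hat M\times\R^k$. Then $\D_{\nu,L}$ is the graded product of the twisted spin$^c$ Dirac operator of $\hat M$ with Witten's operator on the forms of $\R^k$. The same holds for $\D_\nu$, without the twist. Here $c(\pa_\alpha)=\epsilon_\alpha-\iota_\alpha$ and $\hat c_\alpha=\epsilon_\alpha+\iota_\alpha$, in terms of exterior and interior multiplication. By \eqref{Phi}, the square of Witten's operator is
\[
(-\Delta+\nu W-E_\nu)+2\sum(\phi_\nu)_{\alpha\beta}\,\epsilon_\alpha\iota_\beta .
\]
Both terms are non-negative. An element of the kernel is thus $\chi_\nu$ times a constant form which is annihilated by the second term. If $k>0$, the Hessian of the radial function $\phi_\nu$ at the origin is $E_\nu/k$ times the identity, so this form has degree zero. The kernel is therefore one-dimensional. By the Atiyah--Singer theorem on $\hat M$, the index of $\DD$ equals \eqref{index} up to sign. \qed

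\subsection{The choice of the connection}
For a pair $A=(A_1,A_2)$ of smooth, real, compactly supported one-forms on $Y$, and for $q=1,2$, put
\[
\n^A\psi_q=\n\psi_q+\ii A_q\psi_q,\qquad j_q=\re\langle\ii\psi_q,\n^A\psi_q\rangle .
\]
The pair $j=(j_1,j_2)$ is the {\it current.} Replacing $\n$ by $\n^A$ turns $\DD$ into
\[
\DD_A=\DD+\operatorname{diag}\big(\ii\,c(A_1),-\ii\,c(A_2)\big),
\]
which has the same domain and index. If $\DD_A\psi=0$, then $\psi$ is smooth and
\[
\int_Y\left(|\n\psi|^2+\langle\psi,\mathcal R\psi\rangle\right)=\int_Y|\DD\psi|^2=\sum_q\int_Y|A_q|^2|\psi_q|^2 .
\]
Since $|\n\psi_q|^2=|\n^A\psi_q|^2-2A_q\cdot j_q+|A_q|^2|\psi_q|^2$, we conclude that
\begin{equation}\label{energy}
\int_Y\left(|\n^A\psi|^2+\langle\psi,\mathcal R\psi\rangle\right)=2\int_Yj\cdot A .
\end{equation}
We stress that $\mathcal R$ does not depend on $A$.

Choose increasing finite-dimensional spaces $\mathcal A_\nu$ of such pairs, whose union is uniformly dense in the continuous pairs with compact support. Give $\mathcal A_\nu$ the $L^2$ inner product. For $A\in\mathcal A_\nu$, and $\psi$ in the domain of $\DD$ with $\|\psi\|_{L^2}=1$, define $F(A,[\psi])\in\mathcal A_\nu$ by
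\[
(F,A')_{L^2}=\int_Y\left(j+\nu^{-1}A\right)\cdot A'\qquad\text{for all }A'\in\mathcal A_\nu .
\]
This is continuous with respect to the graph norm of $\DD$. As $\mathcal R$ is bounded below, \eqref{energy} shows that $(F,A)_{L^2}>0$ whenever $\DD_A\psi=0$ and $A$ lies on a sufficiently large sphere. By Lemma \ref{ind}, one of the two graded halves of $\DD_A$ has positive index, and we apply Lemma \ref{euler} to it. We obtain $A=A^{(\nu)}$ and $\psi=\psi^{(\nu)}$ with $\DD_A\psi=0$, $\|\psi\|_{L^2}=1$ and $F=0$. By \eqref{energy},
\begin{equation}\label{apriori}
\int_Y\left(|\n^A\psi|^2+\langle\psi,\mathcal R\psi\rangle+2\nu^{-1}|A|^2\right)=0 .
\end{equation}
The lower bound of $\mathcal R$ is uniform in $\nu$, so $\|A^{(\nu)}\|_{L^2}=O(\sqrt\nu)$. Hence, for each fixed $A'\in\bigcup\mathcal A_\nu$,
\begin{equation}\label{current}
\int_Yj^{(\nu)}\cdot A'=-\nu^{-1}\int_YA^{(\nu)}\cdot A'\longrightarrow0\qquad(\nu\to\infty).
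\end{equation}

\subsection{The limit $\nu\to\infty$}
Put
\[
r_q=|\psi_q|,\qquad U_q=\psi_q\psi_q^*/r_q,\qquad\beta_q=j_q/r_q,
\]
with $U_q=0$ and $\beta_q=0$ where $\psi_q=0$. Both $U_1$ and $U_2$ are locally Lipschitz sections of $\End\Sp=\End(\Sp\otimes L)$, whose connection involves neither $L$ nor $A$. Where $\psi_q=r_q\xi\neq0$, we have
\[
\n^A_i\psi_q=\big(e_ir_q+\ii\beta_q(e_i)\big)\xi+r_q\xi_i,\qquad\xi_i\perp\xi,
\]
and \eqref{dU} holds for $U_q$ with these $\xi_i$. It follows that almost everywhere
\begin{gather}
|\n^A\psi_q|^2=\tfrac12\left(|\n U_q|^2+|\n r_q|^2\right)+|\beta_q|^2,\label{kin}\\
(\n_iU_q)U_q+\ii\beta_q(e_i)U_q=(\n^A_i\psi_q)\psi_q^* .\notag
\end{gather}
The second identity and the equation $\DD_A\psi=0$ give
\begin{equation}\label{approx}
\left|(\D_\nu U_q)U_q+\ii\,c(\beta_q)U_q\right|=\Theta\,r_1r_2 .
\end{equation}

By \eqref{R}, \eqref{apriori} and \eqref{kin}, the $U_q$ are bounded in $H^1(Y)$ and the $\beta_q$ are bounded in $L^2(Y)$ as $\nu\to\infty$. The integrals $\int_Y(\nu W+\nu^2\mathbf 1_{\{\tau\geq T\}})|\psi|^2$ are bounded as well, so no mass escapes to infinity. Along a subsequence, $U_q$ and $r_q$ converge weakly in $H^1(Y)$ and strongly in $L^2(Y)$ to limits $U_q^T$ and $r_q^T=|U_q^T|$, while $\beta_q$ converges weakly in $L^2(Y)$ to some $\beta_q^T$.

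The sections $U_q^T$ are non-negative and of rank at most one, and they are not both zero. They vanish outside $\{\tau\leq T\}\times\overline D$, so we may regard them as sections over $X$, with $r_q^T\in\mathcal H$.

The currents $j_q=r_q\beta_q$ converge weakly in $L^1(Y)$ to $r_q^T\beta_q^T$, which is zero by \eqref{current}. Thus $c(\beta^T_q)U^T_q=0$. Each term on the left of \eqref{approx} is a product of a weakly and a strongly convergent sequence in $L^2_{loc}$. We may therefore pass to the limit, and by \eqref{Theta} we obtain
\begin{equation}\label{eqT}
\left|(\D U_q^T)U_q^T\right|\leq\frac{r_1^Tr_2^T}{T-\tau}\quad\text{almost everywhere on }\{\tau<T\}\times D .
\end{equation}
We also pass to the limit in \eqref{apriori}, using \eqref{R}, \eqref{kin} and weak lower semicontinuity. Since $V\leq s/4$, the result is
\begin{equation}\label{enT}
\begin{split}
\sum_q\Big(Q_V(r_q^T,r_q^T)+\frac12\int_X\big(|\n U_q^T|^2&-|\n r_q^T|^2\big)\Big)\\
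&\leq C_0\sum_q\int_{K\times D}(r_q^T)^2 .
\end{split}
\end{equation}

\subsection{The limit $T\to\infty$}
Both terms on the left of \eqref{enT} are non-negative. If both $r_q^T$ vanished on $K\times D$, then $r_q^T/u_0$ would be constant by \eqref{gs}, and so both $r_q^T$ would vanish identically. This is not the case. As \eqref{eqT} and \eqref{enT} are homogeneous, we may rescale the pair so that
\[
\sum_q\int_{K\times D}(r_q^T)^2=1 .
\]

Now $Q_V(r_q^T,r_q^T)\leq C_0$. By Lemma \ref{gst}, the $r_q^T$ are bounded in $H^1_{loc}(X)$, and by \eqref{enT} so are the $U_q^T$. Along a subsequence, $U_q^T$ converges weakly in $H^1_{loc}$ and strongly in $L^2_{loc}$, and $r_q^T$ converges in $L^2(K\times D)$. For one value of $q$ the limit $U$ is therefore non-zero. By \eqref{eqT}, $(\D U)U=0$, so $U$ is a rank-one solution. For $\zeta_T$ we take a non-negative function in $\mathcal C_0^\infty(X)$, supported over $\{\tau\leq T+1\}$, which is sufficiently close to $r_q^T$ in $H^1$. This proves Proposition \ref{existence}. \qed

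\section{Proof of Theorem \ref{main}}\label{pf}
We need one fact from linear algebra.

\begin{lemma}\label{alg}
Let $h$ be a real symmetric matrix and $\omega$ a real skew matrix with $\|\omega\|\leq1$. Then $\tr(h\omega h\omega^t)\leq|h|^2$. If equality holds, every non-zero eigenvalue of $h$ has even multiplicity.
\end{lemma}

{\bf Proof.} In an orthonormal eigenbasis of $h$, with eigenvalues $\kappa_i$,
\[
|h|^2-\tr(h\omega h\omega^t)=\frac12\sum_{i,j}(\kappa_i-\kappa_j)^2\omega_{ij}^2+\sum_i\kappa_i^2\Big(1-\sum_j\omega_{ij}^2\Big)\geq0 .
\]
In the case of equality, $\omega$ preserves each eigenspace. On an eigenspace with non-zero eigenvalue, the non-negative matrix $1-\omega\omega^t$ has zero diagonal and so vanishes. Thus $\omega$ is a complex structure on that eigenspace. \qed

\medskip
{\bf Proof of Theorem \ref{main} and of Theorem \ref{tubes}(1).} In view of Lemma \ref{ess}, the former is the case $k=1$ of the latter. The parallel frame identifies $\Omega$ with $\Sigma\times D$, with the metric $g_y+|dy|^2$. Since $\Delta y_\alpha=\pa_\alpha\log J$, a function $w$ has the form $J^{-1/2}v$, with $v$ independent of $y$, if and only if $2\pa_\alpha w+w\Delta y_\alpha=0$ for all $\alpha$. For such $w$ and any function $F$ of $y$,
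\begin{equation}\label{wave}
\Delta(wF)=w\,\Delta_yF+F\,\Delta w .
\end{equation}

Suppose that $\Sigma$ is an undistorted front. On each fiber, $\Delta w$ is real analytic in $y$, so $w$ is harmonic on all of $\Omega$. By \eqref{wave}, $\chi w$ is a positive solution of $\Delta u+Eu=0$. The ground state transform then gives $Q\geq0$, that is, $\sigma_0\geq E$.

It remains to show that $\sigma_0\geq E$ has three consequences: $\sigma_0=E$, the multiplicities are even, and $\Sigma$ is an undistorted front. The tangent bundle of $\Sigma$ is stably trivial, so $\Sigma$ is spin. Let $M$ be the product of $\Sigma$ with a torus, as in Remark \ref{torus}. Then $X$ is flat, and \eqref{assume} holds with $V=0$ and $\lambda=\sigma_0-E$. Theorem \ref{key} gives $\sigma_0=E$. It also gives a rank-one solution $U=r\xi\xi^*$ with zero defect, where $r=u_0$ is smooth and positive, and $\Delta r+Er=0$.

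By \eqref{phi} and \eqref{defect}, almost everywhere
\begin{equation}\label{equal}
I_\alpha\xi=0\quad\text{for all }\alpha,\qquad\sum_ic_i\xi\otimes\xi_i=0 .
\end{equation}
Let $h^\alpha$ be the Hessian of $y_\alpha$ on $X$, so that $\n_i\pa_\alpha=\sum_jh^\alpha_{ij}e_j$. We differentiate the identity $I_\alpha U=0$ and apply the result to $\xi$. By \eqref{dU},
\begin{equation}\label{Ixi}
I_\alpha\xi_i=-\sum_jh^\alpha_{ij}\,c_j\xi .
\end{equation}

{\it The multiplicities.} Fix $b\in\R^k$, and let $h=\sum b_\alpha h^\alpha$. Apply $1\otimes\sum b_\alpha I_\alpha$ to the second equation in \eqref{equal}. By \eqref{Ixi}, we get $\sum h_{ij}\,c_i\xi\otimes c_j\xi=0$. By \eqref{omega}, the squared norm of this sum is $|h|^2-\tr(h\omega h\omega^t)$. Thus equality holds in Lemma \ref{alg} almost everywhere. Since $h$ is continuous and the set $\{\|\omega\|\leq1\}$ is compact, equality holds at every point for some $\omega$. At $y=0$, the form $h$ is $-B_b$ extended by zero. Hence the non-zero eigenvalues of $B_b$ have even multiplicity.

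{\it The front.} By \eqref{dU} and \eqref{equal}, the equation $(\D U)\xi=0$ reads
\begin{equation}\label{dirac}
c(\n r+r\n\phi)\,\xi+r\sum_ic_i\xi_i=0 .
\end{equation}
Using $\xi_i\perp\xi$, we have
\begin{align*}
\langle c(\pa_\alpha)\xi,c_i\xi_i\rangle&=\langle\xi,c_i\,c(\pa_\alpha)\xi_i\rangle,\\
\langle\hat c_\alpha\xi,c_i\xi_i\rangle&=-\langle\xi,c_i\hat c_\alpha\xi_i\rangle .
\end{align*}
The left sides agree, because $I_\alpha\xi=0$. Averaging the two identities and using \eqref{Ixi}, we obtain
\[
\sum_i\langle c(\pa_\alpha)\xi,c_i\xi_i\rangle=\frac12\sum_i\langle\xi,c_iI_\alpha\xi_i\rangle=\frac12\tr h^\alpha=\frac12\pa_\alpha\log J .
\]
The real part of the inner product of \eqref{dirac} with $c(\pa_\alpha)\xi$ now gives
\[
\pa_\alpha\left(\log r+\phi+\tfrac12\log J\right)=0 .
\]
Therefore $r=\chi J^{-1/2}v$ for a smooth function $v>0$ on $M$. Since $\Delta r+Er=0$, identity \eqref{wave} on $X$ shows that $J^{-1/2}v$ is harmonic. Averaging $v$ over the torus, we see that $\Sigma$ is an undistorted front. \qed

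\medskip
{\bf Proof of Corollary \ref{cor}.} Suppose that there is no bound state. By Theorem \ref{main}, all non-zero principal curvatures have even multiplicity. For almost every $z\in\R^{n+1}$, the proper function $|p-z|^2$ is a Morse function. Its index at a critical point is the number of eigenvalues of $B_{z-p}$ which exceed one \cite[\S6]{m}, and this number is even. Hence $\Sigma$ has the homotopy type of a cell complex without cells of odd dimension. It is then simply connected and has no homology in odd degrees.

If $n$ were odd, then $n\geq3$, so $m\geq2$, and one of the forms, say $\alpha_1$, would have degree one. It would be exact. As $\alpha_2\wedge\dots\wedge\alpha_m$ is closed and compactly supported, Stokes' theorem would give $\int_\Sigma\alpha_1\wedge\dots\wedge\alpha_m=0$. Thus $n$ is even, and none of the three alternatives in the corollary holds. \qed

\section{Proof of Theorem \ref{intr}, thin tubes, and further discussions}\label{last}

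{\bf Proof of Theorem \ref{intr}.} Apply Remark \ref{torus} and Theorem \ref{key} with $k=0$. The last term of \eqref{defect} vanishes, so almost everywhere
\[
4V=s-R(\omega,\omega)\geq s-s^*\geq4V .
\]
The first assertion follows by continuity.

Suppose now that $s>n\lambda_{\max}$ everywhere on a closed symplectic manifold. Since $s\leq n(n-1)\lambda_{\max}$, we have $\lambda_{\max}>0$. For $\|\omega\|\leq1$,
\[
R(\omega,\omega)\leq2\lambda_{\max}\sum_{i<j}\omega_{ij}^2\leq n\lambda_{\max}.
\]
Thus $s>s^*$, which contradicts the first assertion with $V=0$. \qed

\medskip
{\bf Proof of Theorem \ref{tubes}(2).} Let $B_1,\dots,B_k$ be the shape operators of any orthonormal normal basis at a point. By the Gauss equation,
\[
R(\omega,\omega)=\sum_\alpha\tr(B_\alpha\omega B_\alpha\omega^t).
\]
Lemma \ref{alg} shows that $s^*\leq|B|^2$ on $\Sigma$, and our hypothesis makes the inequality strict at some point. Apply Theorem \ref{intr} to $V=\frac14(s-|B|^2)$. It yields $f\in\mathcal C_0^\infty(\Sigma)$ with
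\[
\int_\Sigma\left(|\n f|^2+Vf^2\right)d\Sigma<0 .
\]
Take $u=J^{-1/2}\chi f$ in \eqref{split}. The radial function $\chi$ has zero horizontal gradient, and $\int_D(|\n\chi|^2-E\chi^2)dy=0$. As $a\to0$, we have $g_y\to g$, $J\to1$, $\n'J\to0$ and, by \eqref{dacosta}, $\mathcal V\to V$, uniformly over the support of $f$. Hence $Q(u,u)$ tends to the negative integral above. \qed

\subsection{Further discussions}\label{disc}
We end with the examples announced in the introduction.

\begin{example}\label{ex:bump}
Let $n\geq3$, fix $a$, and let $\Sigma$ be the graph of $\eps f$, where $f\in\mathcal C_0^\infty(\R^n)$. The potential $\mathcal V$ in \eqref{split} is $O(\eps^2)$ and is supported over a fixed compact set. The metrics $g_y$ are uniformly close to the Euclidean one. For small $\eps$, Hardy's inequality on each parallel hypersurface gives $Q\geq0$. Thus the topological hypothesis of Theorem \ref{main} cannot be omitted.
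\end{example}

\begin{example}\label{ex:rot}
For the round sphere $S^d\subset\R^{d+1}$ of radius $\rho$, we have
\[
\mathcal V=\frac{d(d-2)}{4(\rho+y)^2}.
\]
By \eqref{split}, $\sigma_0>\pi^2/4a^2$ if $d\geq3$. The sphere $S^2$ is an undistorted front, with $w=1/|x|$.

Now translate a closed embedded hypersurface $\Sigma\subset\R^{n+1}$ so that its layer lies in $\{x_1>\Lambda\}$, with $\Lambda$ large. Replacing $x_1$ by the length of a vector in $\R^{d+1}$, we obtain an embedding of $\Sigma\times S^d$ in $\R^{n+d+1}$. The ground state of the new layer is rotationally invariant. On invariant functions, multiplication by $x_1^{d/2}$ conjugates the new Dirichlet Laplacian to the operator
\[
-\Delta+\frac{d(d-2)}{4x_1^2}
\]
on the old layer. Thus $\sigma_0$ changes by $O(\Lambda^{-2})$. Consequently, every product of spheres with a factor of dimension at least three has a layer with $\sigma_0>\pi^2/4a^2$. All other products of spheres are $2$-essential.

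If $d=2$, then $\sigma_0$ does not change at all, and an undistorted front with amplitude $w$ gives one with amplitude $w/x_1$. Hence $(S^2)^m\subset\R^{2m+1}$ gives equality in Theorem \ref{main} in every even dimension.
\end{example}

\begin{example}
Let $\Sigma\subset\R^5$ be the undistorted front $S^2\times S^2$ of Example \ref{ex:rot}, translated so that it contains the origin. Let $\tilde\Sigma$ be the image of $\Sigma\setminus\{0\}$ under $x\mapsto\tilde x=x/|x|^2$. It is a properly embedded copy of $\R^4\#(S^2\times S^2)$. If $\vec N$ is the unit normal of $\Sigma$, then up to sign a principal curvature $\kappa$ becomes $|x|^2\kappa+2x\cdot\vec N$. Since $x\cdot\vec N=O(|x|^2)$ near the origin, the new curvatures are $O(|\tilde x|^{-2})$. Thus $\tilde\Sigma$ is asymptotically flat.

We claim that $\tilde\Sigma$ is an undistorted front. For a hypersurface with signed distance $y$, and any smooth function $w$ of $x$,
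\[
(\Delta-\pa_t^2)\big(w\,\delta(y-t)\big)=(2\pa_yw+w\Delta y)\,\delta'(y-t)+(\Delta w)\,\delta(y-t).
\]
So a hypersurface is an undistorted front exactly when, near it and near $t=0$, the null hypersurface $\{t=y\}$ carries a smooth positive density which solves the wave equation. The Kelvin transform of Minkowski space,
\[
u\mapsto\mu^{-2}u(x/\mu,t/\mu),\qquad\mu=|x|^2-t^2>0,
\]
preserves solutions and positivity. The underlying conformal map preserves null hypersurfaces, and on $\{t=0\}$ it is the Euclidean inversion. Near $\tilde\Sigma\times\{0\}$, the only null hypersurfaces through it are the graphs of its two signed distance functions. This proves the claim.

Therefore $\sigma_0=\pi^2/4a^2$ for every admissible layer over $\tilde\Sigma$. The essential spectrum of an asymptotically flat layer is $[\pi^2/4a^2,\infty)$ by \cite{kl}, so the discrete spectrum is empty.
\end{example}

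\begin{example}
Let $\Sigma$ be the adjoint orbit of a regular element $h$ in the Lie algebra of a compact connected semisimple group, with an invariant inner product. It is a symplectic manifold. Its normal space at $h$ is a Cartan subalgebra $\mathfrak t$, and the equivariant normal fields are parallel. If $\Pi$ is the product of the positive roots, then $J=\Pi(h+y)^2/\Pi(h)^2$. Harish-Chandra's formula \cite{hc} states that $\Delta f=\Pi^{-1}\Delta_{\mathfrak t}(\Pi f)$ for invariant functions $f$. Hence $J^{-1/2}$ is harmonic, and these orbits give equality in Theorem \ref{tubes}(1).
\end{example}

Our results leave some matters open. The condition of being $2$-essential is sufficient for the bound $\sigma_0\leq\pi^2/4a^2$, but we do not claim that it is necessary. For instance, we do not know whether it is enough for only one of the forms $\alpha_i$ to have compact support. We have also characterized the cases of equality without listing them. Finally, a curved normal bundle adds a term to \eqref{KU} which we cannot control, and this is why Theorem \ref{tubes}(2) is limited to thin tubes. We expect that the bound survives at every admissible radius.

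\begin{conj}
Let $\Sigma$ be a submanifold of $\R^{n+k}$ which is $2$-essential and compactly spin$^c$. Then $\sigma_0\leq E$ for every admissible $a$.
\end{conj}

\end{document}
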